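# A SHORT PROOF OF THE LIMIT THEOREM FOR GUIDED LOCAL QUASI-LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

A parametric guide can lower the bias of a local quasi-likelihood estimator without changing its asymptotic variance. Fan, Wu and Feng [*Ann. Statist.* **37** (2009) 4153–4183] made this precise in a normal limit theorem with a two-term bias, valid at interior and boundary points. We give a short proof of their theorem. The estimator is the fixed point of a map whose Lipschitz constant tends to zero, and its bias is the fixed point of the expected map. The only results quoted in the proof are Banach's fixed point theorem and the Lindeberg–Feller theorem. The argument covers every bandwidth with $h\to0$ and $nh\to\infty$. It also shows that the Lindeberg condition, which the original proof uses but the original statement omits, is necessary and sufficient.

**1. Introduction.** The quasi-likelihood of Wedderburn (1974) allows a regression to be fitted from a mean–variance relation alone. Fan, Heckman and Wand (1995) combined it with local polynomial smoothing. In a separate development, Hjort and Glad (1995), Glad (1998) and Martins-Filho, Mishra and Ullah (2008) reduced smoothing bias by starting from a parametric fit and smoothing only a correction to it. Fan, Wu and Feng (2009), hereafter FWF, joined the two ideas, and Talamakrouni, El Ghouch and Van Keilegom (2017) extended the method to censored responses.

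The central result of FWF is their Main Theorem 1, which gives the joint limit law of all the fitted coefficients. Its proof follows Fan, Heckman and Wand (1995). The criterion is expanded to third order, and its Hessian to two terms in the bandwidth. A quadratic approximation lemma transfers these expansions to the maximizer. The bias is then extracted through identities for products of inverse moment matrices.

Other routes are known for related problems. The convexity argument of Hjort and Pollard (1993) gives first-order limits quickly, but leaves the second bias term to a separate calculation. Kristensen and Lee (2019) treat local polynomial estimators without concavity. They prove consistency, expand the score, and make a further expansion for the second bias term.

We work instead with one step of Fisher scoring, with the information matrix held fixed. Call this map $T_n$ and its expectation $T$. A single estimate shows that both have Lipschitz constants tending to zero. Their fixed points $\hat\theta$ and $\bar\theta$ satisfy
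$$
\hat\theta-\bar\theta=\{T_n(\hat\theta)-T_n(\bar\theta)\}+\{T_n(\bar\theta)-T(\bar\theta)\}.
$$
The first bracket is negligible compared with the left side, and the second is a centered i.i.d. sum. The two bias terms come from using the equation $\bar\theta=T(\bar\theta)$ twice.

The general devices are not ours. Inverse function and contraction arguments for estimating equations appear in Foutz (1977), Yuan and Jennrich (1998) and Jacod and Sørensen (2018). Closest in method is Kuchibhotla (2018), who applies Banach's theorem to smooth M-estimators centered at the root of the expected score. Guerre and Sabbah (2012) use that centering for local polynomial quantile regression, and Fan and Chen (1999) study a single Newton step for local quasi-likelihood. Our contribution is to let one contraction estimate serve both the sample and the population problem, in coordinates where the full bias formula follows by substitution.

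Section 2 defines the estimator. Section 3 states its limit law for fixed and estimated guides, and Section 4 compares the proofs. The conditions, the Main Theorem and all proofs are in the Appendix.

**2. Quasi-likelihood with a parametric guide.** Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d., and let $X_i$ have density $f_X$. Write $\mu(x)$ and $\sigma^2(x)$ for the conditional mean and variance of the response, and put $\varepsilon_i=Y_i-\mu(X_i)$. The target is $\eta_0=g\circ\mu$, where $g$ is a known link.

Given a positive variance function $V$, the quasi-likelihood satisfies $\partial Q(v,y)/\partial v=(y-v)/V(v)$. Put $m=g^{-1}$ and $s=m'/(V\circ m)$. The first two derivatives of $Q(m(t),y)$ in $t$ are
$$
q_1(t,y)=\{y-m(t)\}s(t),\qquad q_2(t,y)=\{y-m(t)\}s'(t)-m'(t)s(t).\tag{2.1}
$$
Let $\rho(x)=(m's)(\eta_0(x))=\{g'(\mu(x))^2V(\mu(x))\}^{-1}$.

Fix a guide $G=\eta(\cdot,\boldsymbol\alpha)$, an exponent $\gamma\ge0$ and a degree $p\ge1$. Near a point $x_0$, set $u(x)=\{G(x)/G(x_0)\}^\gamma$, with $u\equiv1$ when $\gamma=0$. The local model is
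$$
F_{\boldsymbol\beta}(x)=G(x)+u(x)\Big\{\sum_{j=0}^p\beta_j(x-x_0)^j-G(x_0)\Big\}.\tag{2.2}
$$
With a kernel $K$, a bandwidth $h$ and $z_i=(X_i-x_0)/h$, let $\hat{\boldsymbol\beta}$ maximize
$$
Q_u(\boldsymbol\beta)=h^{-1}\sum_{i=1}^nQ\big(m(F_{\boldsymbol\beta}(X_i)),Y_i\big)K(z_i).
$$
The estimator of $\eta_0(x_0)$ is $\hat\eta_u(x_0)=\hat\beta_0$.

The polynomial in (2.2) approximates $\psi=G(x_0)+(\eta_0-G)/u$, since
$$
F_{\boldsymbol\beta}(x)-\eta_0(x)=u(x)\Big\{\sum_{j=0}^p\beta_j(x-x_0)^j-\psi(x)\Big\}.\tag{2.3}
$$
Write $\psi_k=\psi^{(k)}(x_0)/k!$. Then $\psi_0=\eta_0(x_0)$, and for $k\ge1$,
$$
\psi_k=\frac{G(x_0)^\gamma}{k!}\Big(\frac{\eta_0-G}{G^\gamma}\Big)^{(k)}(x_0).
$$

**3. Asymptotic properties.** We treat interior and boundary points together. Let $x_0=x_*+ch$, where either $x_*$ is interior to $\operatorname{supp}(f_X)$ and $c=0$, or $x_*$ is a boundary point and $c\in[-1,1]$ is fixed. Integrals without stated limits are with respect to $z$ over
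$$
\mathcal A=\{z\in[-1,1]:x_0+hz\in\operatorname{supp}(f_X)\}.
$$
Coordinates are indexed by $0,\dots,p$. Define
$$
\mathbf Z(z)=(1,z,\dots,z^p/p!)^T,\qquad \mathbf H=\int\mathbf Z\mathbf Z^TK,\qquad \mathbf K=(K_0,\dots,K_p)^T=\mathbf H^{-1}\mathbf ZK.
$$
By Cramer's rule, $K_j$ is the equivalent kernel $K_{j,p}(\cdot\,;\mathcal A)$ of FWF. By construction,
$$
\int\mathbf K\mathbf Z^T=\mathbf I.\tag{3.1}
$$

Put $w=\rho u^2f_X$, $\kappa=w'(x_0)/w(x_0)$, $\boldsymbol\tau=\int z^{p+1}\mathbf K$ and $\pi(z)=z^{p+1}-\boldsymbol\tau^T\mathbf Z(z)$. The bias and variance are described by
$$
\mathbf a_1=\psi_{p+1}\boldsymbol\tau,\qquad
\mathbf a_2=\psi_{p+2}\int z^{p+2}\mathbf K+\kappa\psi_{p+1}\int z\pi\mathbf K,\qquad
\boldsymbol\Omega=\frac{\sigma^2(x_0)g'(\mu(x_0))^2}{f_X(x_0)}\int\mathbf K\mathbf K^T.
$$
Expanding $z\pi$ and applying (3.1) gives, with $\tau_{-1}=0$,
$$
\int z\pi K_j=\int z^{p+2}K_j-j\tau_{j-1}-\frac{\tau_j\tau_p}{p!}.\tag{3.2}
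$$
Thus $\mathbf a_1$ and $\mathbf a_2$ are the two bias coefficients in the Appendix of FWF.

Finally, with $\zeta_i=K(z_i)\varepsilon_i$, the Lindeberg condition reads
$$
h^{-1}E\big[\zeta_1^2\,1\{|\zeta_1|>\delta\sqrt{nh}\}\big]\to0\qquad\text{for every }\delta>0.\tag{L}
$$

3.1. *A fixed guide.* Conditions (A1)–(A5), listed in the Appendix, are those of FWF. The following is the first coordinate of the Main Theorem.

THEOREM 1. *Let $h\to0$ and $nh\to\infty$, and assume* (A1)–(A5) *and* (L). *Then*
$$
\sqrt{nh/\Omega_{00}}\,\{\hat\eta_u(x_0)-\eta_0(x_0)-\mathit{Bias}\}\xrightarrow{\mathcal D}N(0,1),
$$
*where $\mathit{Bias}=h^{p+1}a_{1,0}+h^{p+2}a_{2,0}+o(h^{p+2})$ is nonrandom. At an interior point,*
$$
\mathit{Bias}=\begin{cases}
h^{p+1}\psi_{p+1}\int z^{p+1}K_0+o(h^{p+2}),&p\text{ odd},\\[3pt]
h^{p+2}(\psi_{p+2}+\kappa\psi_{p+1})\int z^{p+2}K_0+o(h^{p+2}),&p\text{ even}.
\end{cases}
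$$

REMARK 1. FWF also require $nh^{2p+1}\to\infty$ and $nh^{2p+3}=O(1)$. In that range every $O(h^{p+2})$ term vanishes after scaling, so the factors $1+O(h)$ in their bias formulas are immaterial. They define the boundary set with $x_0-hz$, but their proof substitutes $x_0+hz$. The latter gives the correct signs, and we use it.

REMARK 2. Condition (L) holds, by dominated convergence, if $E(|\varepsilon_1|^{2+\delta}\mid X_1=x)$ is bounded near $x_*$ for some $\delta>0$. This covers regular exponential families. FWF do not list such a condition, but their proof invokes Lyapounov's condition, which is stronger than (L). We show that (L) is equivalent to the conclusion of their Main Theorem, so assuming it loses no case in which that conclusion is true.

The condition does not follow from (A1)–(A5). Take the identity link, $V\equiv G\equiv1$, $p=1$, $x_0=0$, $h=n^{-1/5}$ and $X$ uniform on $[-1,1]$. Given $X=x\ne0$, let $Y=\pm|x|^{-3}$ with probability $x^6/2$ each, and let $Y=0$ otherwise. Then $\eta_0\equiv0$ and $\sigma^2\equiv1$. With probability at least $1-nh^7/7\to1$, every response in the window is zero. Hence $P(\hat{\boldsymbol\beta}=\mathbf 0)\to1$, and the limit is degenerate.

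3.2. *An estimated guide.* In practice the guide is $\eta(\cdot,\hat{\boldsymbol\alpha})$, where $\hat{\boldsymbol\alpha}$ maximizes the global quasi-likelihood. FWF use their conditions (B1)–(B5) and White (1982) to obtain $\hat{\boldsymbol\alpha}-\boldsymbol\alpha_0=O_P(n^{-1/2})$ for an interior pseudo-true value $\boldsymbol\alpha_0$. We take this parametric rate as given.

THEOREM 2. *Suppose that the assumptions of Theorem* 1 *hold for $G=\eta(\cdot,\boldsymbol\alpha_0)$, that condition* (B) *of the Appendix holds, and that $\hat{\boldsymbol\alpha}-\boldsymbol\alpha_0=O_P(n^{-1/2})$. If $nh^{2p+5}=O(1)$, the estimator guided by $\eta(\cdot,\hat{\boldsymbol\alpha})$ satisfies Theorem* 1 *with the same bias and variance.*

**4. Discussion.** The proof needs no third-order expansion of the criterion, no convexity or quadratic approximation lemma, and no separate consistency argument. It also needs no two-term expansion of an inverse Hessian and no moment-matrix identity beyond (3.1). Concavity is used only to identify the stationary point as the unique maximizer. Because the centering is exact, the remainder in the bias is nonrandom and the Main Theorem needs no upper bound on $nh^{2p+3}$. Only the continuity of $g''$ and $V'$ is used, although (A2) provides one more derivative of each.

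## APPENDIX: CONDITIONS AND PROOFS

We assume the following.

(A1) $q_2(t,y)<0$ for all real $t$ and all possible responses $y$.

(A2) $f_X'$, $\eta_0^{(p+2)}$, $G^{(p+2)}$, $\sigma^2$, $V''$ and $g'''$ are continuous.

(A3) None of $\rho$, $\sigma^2$ and $g'\circ\mu$ vanishes on $\operatorname{supp}(f_X)$.

(A4) $K$ is a symmetric density whose support is $[-1,1]$.

(A5) Each boundary point of $\operatorname{supp}(f_X)$ belongs to a nondegenerate interval on which $f_X$ is bounded away from zero.

We read these with the conventions needed for the formulas of FWF to make sense. Namely, $\int K^2<\infty$, $f_X(x_*)>0$, and $G(x_*)\ne0$ if $\gamma>0$. At a boundary point, the functions in (A2) extend with the same smoothness across $x_*$, and the window $[x_0-h,x_0+h]$ overlaps the interval in (A5) in more than a point.

It follows that $\mathcal A$ contains a fixed nondegenerate interval. Hence the eigenvalues of $\mathbf H$ and $\boldsymbol\Omega$ stay bounded away from $0$ and $\infty$, and $|\mathbf K|\le CK$. Here and below, $C$ denotes a constant and $n$ is large.

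Only Theorem 2 uses the next condition.

(B) Near $(x_*,\boldsymbol\alpha_0)$, both $\eta(x,\boldsymbol\alpha)$ and $\partial_x^{p+2}\eta(x,\boldsymbol\alpha)$ are jointly continuous. For $\boldsymbol\alpha$ near $\boldsymbol\alpha_0$, we have $|\nabla_{\boldsymbol\alpha}Q(m(\eta(x,\boldsymbol\alpha)),y)|^2\le M(x,y)$, where $EM(X_1,Y_1)<\infty$.

The first part reads the continuity in (A2) jointly in $(x,\boldsymbol\alpha)$. The second is contained in (B3) and (B4) of FWF.

Change coordinates from $\boldsymbol\beta$ to $\theta$ by $\theta_j=j!\,h^j(\beta_j-\psi_j)$, and let $\hat\theta$ correspond to $\hat{\boldsymbol\beta}$.

MAIN THEOREM. *Let $h\to0$ and $nh\to\infty$, and assume* (A1)–(A5). *With probability tending to one, $Q_u$ has a unique maximizer. There is a nonrandom vector*
$$
\bar\theta=h^{p+1}\mathbf a_1+h^{p+2}\mathbf a_2+o(h^{p+2})\tag{A.1}
$$
*such that*
$$
\sqrt{nh}\,(\hat\theta-\bar\theta)=\mathbf U_n+o_P(1),\qquad
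\mathbf U_n=\frac{g'(\mu(x_0))}{f_X(x_0)\sqrt{nh}}\sum_{i=1}^n\mathbf K(z_i)\varepsilon_i.\tag{A.2}
$$
*Moreover, $\boldsymbol\Omega^{-1/2}\sqrt{nh}\,(\hat\theta-\bar\theta)\xrightarrow{\mathcal D}N(\mathbf 0,\mathbf I_{p+1})$ if and only if* (L) *holds.*

In the notation of FWF,
$$
\sqrt{nh}\,\hat\theta=\hat{\boldsymbol\beta}^*,\qquad
\sqrt{nh}\,\bar\theta=\mathbf b_{x_0}+o\big(\sqrt{nh^{2p+5}}\big),\qquad
\boldsymbol\Omega=\boldsymbol\Sigma_{x_0}^{-1}\boldsymbol\Gamma_{x_0}\boldsymbol\Sigma_{x_0}^{-1}.
$$
So this contains both the interior and the boundary assertion of their Main Theorem 1.

The proof rests on two lemmas about the scoring map, which we now define. Uniformly in $|z|\le1$,
$$
R(z):=\psi(x_0+hz)-\sum_{j=0}^p\psi_j(hz)^j=\psi_{p+1}(hz)^{p+1}+\psi_{p+2}(hz)^{p+2}+o(h^{p+2}).\tag{A.3}
$$
By (2.3), with $u_i=u(X_i)$, the fitted value at $X_i$ is
$$
t_i(\theta)=\eta_0(X_i)+u_i\{\theta^T\mathbf Z(z_i)-R(z_i)\}.
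$$
Set
$$
T_n(\theta)=\theta+\{nw(x_0)\mathbf H\}^{-1}\nabla_\theta Q_u
=\theta+\frac1{nh\,w(x_0)}\sum_{i=1}^n\mathbf K(z_i)u_i\,q_1(t_i(\theta),Y_i),
$$
and let $T(\theta)=ET_n(\theta)$. We consider both maps on the ball $\mathcal B=\{|\theta|\le r\}$, where $r=h+(nh)^{-1/4}\to0$.

LEMMA 1. *Under the assumptions of the Main Theorem:*

(a) *The random variable $\lambda_n=\sup_{\mathcal B}\|\nabla T_n\|$ satisfies $E\lambda_n\to0$.*

(b) *For any nonrandom sequence $\theta\in\mathcal B$, we have $\sqrt{nh}\,\{T_n(\theta)-T(\theta)\}=\mathbf U_n+o_P(1)$. Also $\operatorname{cov}(\mathbf U_n)=\boldsymbol\Omega+o(1)$.*

PROOF. Put $t_0=\eta_0(x_0)$. Uniformly over $\theta\in\mathcal B$ and $|z_i|\le1$, we have $u_i=1+o(1)$, $t_i(\theta)=t_0+o(1)$ and $\mu(X_i)=m(t_0)+o(1)$. So (2.1) and continuity give
$$
\begin{aligned}
u_i\,q_1(t_i(\theta),Y_i)&=s(t_0)\varepsilon_i+o(1)(1+|\varepsilon_i|),\\
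u_i^2\,q_2(t_i(\theta),Y_i)&=s'(t_0)\varepsilon_i-\rho(x_0)+o(1)(1+|\varepsilon_i|),
\end{aligned}\tag{A.4}
$$
where each $o(1)$ is bounded by one nonrandom null sequence. Since $f_X$ and $\sigma^2$ are locally bounded,
$$
E\big[K(z_1)^k(1+|\varepsilon_1|)^k\big]=O(h),\qquad k=1,2.\tag{A.5}
$$

For (a), insert the second line of (A.4) into
$$
\nabla T_n(\theta)=\mathbf I+\frac1{nh\,w(x_0)}\sum_{i=1}^n\mathbf K(z_i)\mathbf Z(z_i)^Tu_i^2\,q_2(t_i(\theta),Y_i).
$$
By (A.5), the contribution of the remainder has a supremum over $\mathcal B$ with mean $o(1)$. What is left does not depend on $\theta$, and its entries have variance $O(1/(nh))$. Since $w(x_0)=\rho(x_0)f_X(x_0)$, its mean is
$$
\mathbf I-\int\mathbf K\mathbf Z^T\,\frac{f_X(x_0+hz)}{f_X(x_0)},
$$
which is $o(1)$ by (3.1).

For (b), insert the first line of (A.4) into $\sqrt{nh}\,(T_n-ET_n)(\theta)$. The leading term gives $\mathbf U_n$, because $s(t_0)/\rho(x_0)=g'(\mu(x_0))$. The remainder gives a centered i.i.d. sum whose variance is $o(1)$ by (A.5). Finally,
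$$
\operatorname{cov}(\mathbf U_n)=\frac{g'(\mu(x_0))^2}{f_X(x_0)^2}\int\mathbf K\mathbf K^T\,(\sigma^2f_X)(x_0+hz)=\boldsymbol\Omega+o(1).\qquad\square
$$

LEMMA 2. *Under the same assumptions, for any nonrandom sequence $\theta=O(h^{p+1})$,*
$$
T(\theta)=\int R\,\mathbf K+\kappa h\int z\,(R-\theta^T\mathbf Z)\,\mathbf K+o(h^{p+2}).
$$

PROOF. By (2.1), uniformly for $x$ near $x_*$,
$$
E\{q_1(\eta_0(x)+d,Y_1)\mid X_1=x\}=-\rho(x)d+O(d^2).
$$
Take $x=x_0+hz$ and $d=u(x)\{\theta^T\mathbf Z(z)-R(z)\}=O(h^{p+1})$. Then
$$
T(\theta)=\theta+\int\frac{w(x_0+hz)}{w(x_0)}\,(R-\theta^T\mathbf Z)\,\mathbf K+O(h^{2p+2}).
$$
The ratio equals $1+\kappa hz+o(h)$. The leading $\theta$ cancels by (3.1), and $2p+2>p+2$. $\square$

PROOF OF THE MAIN THEOREM. *Fixed points.* On $\mathcal B$, the maps $T_n$ and $T$ have Lipschitz constants at most $\lambda_n$ and $E\lambda_n$, respectively. Lemma 2 gives $T(0)=O(h^{p+1})=o(r)$, and Lemma 1(b) then gives $T_n(0)=o_P(r)$. So, with probability tending to one, both maps have Lipschitz constant at most $1/2$ and move the origin by less than $r/2$.

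Such a map sends $\mathcal B$ into its interior. By Banach's theorem it has exactly one fixed point in $\mathcal B$, whose norm is at most twice the displacement of the origin. Let $\bar\theta=O(h^{p+1})$ be the fixed point of $T$.

By (A1), $Q_u$ is concave. Its maximizers are therefore exactly the fixed points of $T_n$, and they form a convex set. This set meets $\mathcal B$ in a single point, interior to $\mathcal B$, so it consists of that point alone. This is $\hat\theta$.

*Linear representation.* The two fixed point equations give
$$
\big|\hat\theta-\bar\theta-\{T_n(\bar\theta)-T(\bar\theta)\}\big|=|T_n(\hat\theta)-T_n(\bar\theta)|\le\lambda_n|\hat\theta-\bar\theta|.
$$
By Lemma 1, the term in braces is $O_P((nh)^{-1/2})$ and $\lambda_n=o_P(1)$. Hence $\hat\theta-\bar\theta=O_P((nh)^{-1/2})$, the right side is $o_P((nh)^{-1/2})$, and Lemma 1(b) yields (A.2).

*Bias.* Apply Lemma 2 and (A.3) to $\bar\theta=T(\bar\theta)$. This first gives $\bar\theta=h^{p+1}\psi_{p+1}\boldsymbol\tau+O(h^{p+2})$, so that
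$$
R-\bar\theta^T\mathbf Z=h^{p+1}\psi_{p+1}\pi+O(h^{p+2}).
$$
Substituting this back into Lemma 2 gives (A.1).

*Normality.* We use the Lindeberg–Feller theorem in the following form. Suppose that $\xi_{n1},\dots,\xi_{nn}$ are i.i.d. and centered, with $nE\xi_{n1}^2\to1$. Then $\sum_i\xi_{ni}\xrightarrow{\mathcal D}N(0,1)$ if and only if $nE[\xi_{n1}^21\{|\xi_{n1}|>\delta\}]\to0$ for all $\delta>0$.

For a unit vector $\mathbf v$, the summands of $\mathbf v^T\boldsymbol\Omega^{-1/2}\mathbf U_n$ are bounded in modulus by $C|\zeta_i|/\sqrt{nh}$, and their total variance tends to one. So (L) gives normality of each such projection, and hence joint normality.

Conversely, the first coordinate of $\mathbf H\mathbf U_n$ is $(nh)^{-1/2}\sum_i\zeta_i$ times a nonrandom factor whose modulus is bounded away from $0$ and $\infty$. Joint normality makes this sum asymptotically $N(0,1)$ after standardization. Its variance is bounded away from $0$ and $\infty$, so (L) follows. $\square$

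This completes the proof of the Main Theorem. We now derive its consequences.

FWF estimate $\eta_0^{(j)}(x_0)$ by a recursion. That recursion is Leibniz's rule applied to $(F_{\hat{\boldsymbol\beta}}-G)/u$, so their estimator is $\hat\eta_{u,j}=F_{\hat{\boldsymbol\beta}}^{(j)}(x_0)$.

PROPOSITION 1. *Under the assumptions of Theorem* 1, *if $nh^{2p+5}\to0$, then for $0\le j\le p$,*
$$
\sqrt{nh^{2j+1}/\Omega_{jj}}\,\{\hat\eta_{u,j}-\eta_0^{(j)}(x_0)-h^{-j}\bar\theta_j\}\xrightarrow{\mathcal D}N(0,1).
$$

PROOF. By (2.3),
$$
(F_{\hat{\boldsymbol\beta}}-\eta_0)(x_0+hz)=u(x_0+hz)\{\hat\theta^T\mathbf Z(z)-R(z)\}.
$$
Differentiate $j$ times at $z=0$. Since $u(x_0)=1$ and the derivatives of $R$ up to order $p$ vanish there,
$$
h^j\{\hat\eta_{u,j}-\eta_0^{(j)}(x_0)\}=\hat\theta_j+O(h|\hat\theta|).
$$
Now $\sqrt{nh}\,h|\hat\theta|=O_P(h+\sqrt{nh^{2p+5}})=o_P(1)$, and the Main Theorem applies. $\square$

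PROOF OF THEOREM 1. Take coordinate $0$ of the Main Theorem, with $\mathit{Bias}=\bar\theta_0$. At an interior point, symmetry of $K$ gives $K_j(-z)=(-1)^jK_j(z)$. Thus $\tau_p=0$, and (3.2) yields
$$
a_{2,0}=(\psi_{p+2}+\kappa\psi_{p+1})\int z^{p+2}K_0.
$$
This vanishes for odd $p$, while $a_{1,0}$ vanishes for even $p$. $\square$

PROOF OF THEOREM 2. Put $\Delta_{\boldsymbol\alpha}=\eta(\cdot,\boldsymbol\alpha)-G$ and $e_n=\sup_{|z|\le1}|\Delta_{\hat{\boldsymbol\alpha}}(x_0+hz)|$. We first show that $e_n=o_P((nh)^{-1/2})$.

By (B), for $\boldsymbol\alpha$ near $\boldsymbol\alpha_0$, the difference
$$
Q(m(\eta(x,\boldsymbol\alpha)),y)-Q(m(G(x)),y)
$$
has square at most $M(x,y)|\boldsymbol\alpha-\boldsymbol\alpha_0|^2$. It is affine in $y$, with slope $\int_{G(x)}^{\eta(x,\boldsymbol\alpha)}s(t)\,dt$. The function $s$ is continuous, and it has no zero because $g'(m)m'=1$. So near $(x_*,\boldsymbol\alpha_0)$ the slope has modulus at least $|\Delta_{\boldsymbol\alpha}(x)|/C$. Bounding the conditional variance of the difference by its conditional second moment gives
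$$
\sigma^2(x)\Delta_{\boldsymbol\alpha}(x)^2\le C|\boldsymbol\alpha-\boldsymbol\alpha_0|^2E(M\mid X_1=x).
$$
Integrate against $f_X$ over the window, and then put $\boldsymbol\alpha=\hat{\boldsymbol\alpha}$:
$$
\int\Delta_{\hat{\boldsymbol\alpha}}(x_0+hz)^2\le Ch^{-1}|\hat{\boldsymbol\alpha}-\boldsymbol\alpha_0|^2E\big[M\,1\{|X_1-x_0|\le h\}\big]=o_P(1/(nh)).
$$
By Taylor's theorem and (B), $\Delta_{\hat{\boldsymbol\alpha}}(x_0+hz)$ is uniformly within $o_P(h^{p+2})$ of a polynomial in $z$ of degree at most $p+1$. For such polynomials, the supremum on $[-1,1]$ is at most $C$ times the $L^2(\mathcal A)$ norm. Therefore $e_n=o_P((nh)^{-1/2}+h^{p+2})$, which is $o_P((nh)^{-1/2})$ because $nh^{2p+5}=O(1)$.

Now use $\eta(\cdot,\hat{\boldsymbol\alpha})$ in (2.2), keeping the coordinates $\theta$ and the matrix $w(x_0)\mathbf H$ unchanged. Call the resulting scoring map $\tilde T_n$. The quantities $u_i$ and $t_i(\theta)$ change by $O_P(e_n)$, uniformly over the window and over $\mathcal B$. Hence (A.4) holds with a uniform $o_P(1)$ in place of $o(1)$, and the proof of Lemma 1(a) gives $\sup_{\mathcal B}\|\nabla\tilde T_n\|=o_P(1)$. By (2.1) and (A.5), we also have $\sup_{\mathcal B}|\tilde T_n-T_n|=O_P(e_n)$.

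As before, with probability tending to one, $\tilde T_n$ has a fixed point $\tilde\theta\in\mathcal B$, which is the unique maximizer of the new criterion. Since $T_n$ has Lipschitz constant at most $1/2$,
$$
|\tilde\theta-\hat\theta|\le2\sup_{\mathcal B}|\tilde T_n-T_n|=o_P((nh)^{-1/2}).
$$
The result now follows from Theorem 1. $\square$
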